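\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator\Ham{Ham}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\length{length}
\DeclareMathOperator\id{id}
\def\pol{\mathrm{pol}}
\def\h{\mathfrak h}
\def\DD{\mathcal D}
\def\D{\mathbb D}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}

\begin{document}

\title{Polygonal paths and braids in Hofer's metric on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hofer-short paths between points of a one-parameter subgroup of $\Ham(S^2)$. If only polygonal paths are allowed, with a bounded number of sides having commuting Hamiltonians, we compute the growth rate of the one-sided Hofer length for every autonomous flow: it is the value of a bin packing linear program. We then prove that this is not the growth rate of the one-sided Hofer norm. Quasipositive relations among twists in braid groups produce shortcuts, and one relation on twelve strands beats all such polygons. As a consequence, there is an autonomous diffeomorphism whose iterates are joined to the identity by minimizing geodesics, while the number of sides of any nearly minimizing polygon grows linearly with the iterate.
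\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the role of commuting Hamiltonians in Hofer's geometry \cite{hofer}. For a compact semisimple group $K$ acting on a symplectic manifold, the picture was worked out by Larotonda and Miglioli \cite{lmi}. On a Cartan subalgebra, the pulled-back Hofer norm is the support function of a polytope. Any two points of $K$ are joined by a shortest path made of finitely many one-parameter arcs, and when the vertices of the polytope are regular, all shortest paths have commuting Hamiltonians. We ask how much of this survives in the full group of Hamiltonian diffeomorphisms, in the first case, $\Ham(S^2)$.

Give $S^2$ total area $1$, and let $z:S^2\to[0,1]$ be the height function, so that $\{z\le a\}$ has area $a$. The space $\h$ of smooth functions of $z$ plays the role of a Cartan subalgebra. Indeed, by a theorem of Buhovsky, Feuerstein, Polterovich and Shelukhin \cite{bfps}, every autonomous flow is, up to conjugation and a bounded Hofer error, the flow of a continuous function of $z$. The basic invariant of a flow is the rate at which its Hofer norm grows. Lower bounds for this rate come from Lagrangian links \cite{ps,chmss}. The upper bounds in \cite{ps,bfps} come from variants of Sikorav's trick \cite{sik}: one cuts the Hamiltonian into commuting pieces and moves the pieces apart. These constructions amount to \emph{polygons}, that is, concatenations of arcs with commuting Hamiltonians, whose number of sides does not depend on the time.

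The growth rate $\rho$ of the one-sided Hofer norm is, on $\h$, the support function of a convex set $P$ of probability measures on $[0,1]$. If only polygons with boundedly many sides are allowed, we get a rate $\rho_\pol\ge\rho$ and a convex set $P_\pol\supseteq P$ (see Section \ref{s:norms}). Our first result determines the latter.

\smallskip

\textbf{Theorem A:} \textit{The set $P_\pol$ consists exactly of the probability measures $\nu$ on $[0,1]$ that are invariant under $z\mapsto 1-z$ and satisfy
$$
\nu([0,a_1])+\dots+\nu([0,a_l])\le 1\qquad\text{whenever } a_1+\dots+a_l<1 .
$$}

These are the constraints of the dual linear program of bin packing. Corollary \ref{allaut} turns the theorem into a formula for $\rho_\pol$ on all autonomous Hamiltonians.

The finite dimensional theory suggests that $P=P_\pol$. This is false, and the reason is found in the braid groups $B_d$. Write $\alpha\preceq\beta$ if $\alpha^{-1}\beta$ is a product of conjugates of the standard generators, and put $T_a(z)=\max(a-z,0)$.

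\smallskip

\textbf{Theorem B:} \textit{Let $\tau_1,\dots,\tau_\ell\in B_d$ be full twists about curves enclosing $k_1,\dots,k_\ell$ strands. Let $n_1,\dots,n_\ell$ be integers such that $\tau_1^{Nn_1}\cdots\tau_\ell^{Nn_\ell}\preceq 1$ for all $N\ge1$. Then every $\nu\in P$ satisfies
$$
\sum_i n_i\int (T_{k_is}-k_iT_s)\,d\nu\le 0\qquad\text{for } 0<s<\frac1{6d}.
$$
One of these inequalities, with $d=12$, fails on $P_\pol$. In particular $P\ne P_\pol$.}

\smallskip

The gap is also seen by the usual, two-sided Hofer norm $\|\cdot\|$, and even by exactly minimizing paths. This is the main result of the paper.

\smallskip

\textbf{Theorem C:} \textit{There exist $H\in\h$ and constants $M,c,C>0$ such that for all integers $j\ge1$:
\begin{enumerate}
\item $\|\phi_H^j\|=Mj$, and this length is attained by a smooth path;
\item every polygon with $m$ sides from $\id$ to $\phi_H^j$ has length at least $(M+c)j-Cm$.
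\end{enumerate}
Moreover, every autonomous $G$ with $\|\phi_G^{-t}\phi_H^t\|=o(t)$ satisfies $\max G-\min G\ge M+c$.}

\smallskip

Thus the endpoints lie on a one-parameter subgroup of the maximal torus, yet a polygon of length $Mj+o(j)$ between them needs at least $cj/C-o(j)$ sides. No minimizing one-parameter subgroup runs parallel to the flow of $H$. The gap persists on a $C^0$-open set of Hamiltonians (Remark \ref{open}). Polterovich and Shelukhin recently found elements of $\Ham(S^2)$ arbitrarily far from all autonomous maps \cite{ps26}. Theorem C shows that the non-commutative geometry cannot be avoided even between autonomous endpoints. We do not determine $P$ itself, so the exact growth rate of a general autonomous flow remains unknown.

Braids have been used to bound Hofer's norm from below, see \cite{kh,mor,ps26}; here they give upper bounds. The way we pass from braids to Hamiltonians is an explicit form of the inflation of Lalonde and McDuff \cite{lmcd}, combined with the standard relation between curvature and Hofer length \cite{pol}. The braid relation behind Theorems B and C was suggested by a family of plane curves of Persson \cite{per}. The measure that violates it is the bin packing bound of Martello and Toth \cite{mt}. The only input from Floer theory is Theorem \ref{links}.

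The sections are arranged as follows. Section \ref{s:norms} introduces the stable norms and recalls the link quasimorphisms. Section \ref{s:packing} proves Theorem A. In Section \ref{s:braids} we inflate the strands of a braid to discs and derive the inequalities of Theorem B. In Section \ref{s:geod} we exhibit the relation on twelve strands, finish the proof of Theorem B and prove Theorem C.

\section{Stable Hofer norms and their convex geometry}\label{s:norms}

In this section we fix conventions and define the sets $P$ and $P_\pol$. A Hamiltonian $F_t$ generates the isotopy $\phi_F^t$ through $\iota_{X_t}\omega=dF_t$, and $\phi_F=\phi_F^1$. With this sign, $-\pi|y|^2$ generates the counterclockwise rotation of $\C$ with period one. We write $\int F$ for the integral over $S^2$, and $\osc F=\max F-\min F$.

\begin{defn}
The \emph{length} and the \emph{one-sided length} of the path generated by $F$ are
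$$
\length(F)=\int_0^1\osc F_t\,dt,\qquad \length^+(F)=\int_0^1\Big(\max F_t-\int F_t\Big)dt .
$$
Their infima over all paths from $\id$ to $\phi$ are denoted $\|\phi\|$ and $\|\phi\|^+$. An \emph{$m$-gon} is a concatenation of $m$ arcs, on each of which $\{F_t,F_{t'}\}=0$ for all $t,t'$. The infimum of $\length^+$ over $m$-gons from $\id$ to $\phi$ is denoted $\|\phi\|_m^+$.
\end{defn}

\begin{rem}\label{average}
An arc with commuting Hamiltonians has the same endpoints as the flow of their time average, and passing to the average increases neither length. So it is enough to consider the $m$-gons given by factorizations $\phi=\phi_{G_1}\cdots\phi_{G_m}$ with autonomous $G_i$.
\end{rem}

\begin{defn}
For $G\in C^\infty(S^2)$ set
$$
\rho(G)=\int G+\lim_{t\to\infty}\frac{\|\phi_G^t\|^+}{t},\qquad
\rho_\pol(G)=\int G+\lim_{m\to\infty}\limsup_{t\to\infty}\frac{\|\phi_G^t\|_m^+}{t}.
$$
\end{defn}

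We have $\rho\le\rho_\pol\le\max$. Both functionals are positively homogeneous, and subadditive on Poisson commuting functions. A linear functional on $\h$ that is bounded above by $\max$ is a probability measure on $[0,1]$. Hence, by the Hahn--Banach theorem,
$$
\rho(h)=\max_{\nu\in P}\int h\,d\nu,\qquad \rho_\pol(h)=\max_{\nu\in P_\pol}\int h\,d\nu\qquad (h\in\h),
$$
where $P\subseteq P_\pol$ are the sets of probability measures dominated by $\rho$ and by $\rho_\pol$, respectively.

The next lemma is Sikorav's trick, in the form used in \cite{ps,bfps}.

\begin{lem}\label{sikorav}
Let $F_1,\dots,F_l$ commute pairwise, and let $g_1,\dots,g_l\in\Ham(S^2)$ be such that the functions $F_i\circ g_i$ also commute pairwise. Then $\rho_\pol(\sum F_i)=\rho_\pol(\sum F_i\circ g_i)$.
\end{lem}
\begin{proof}
The two sums have the same integral. Their time-$t$ maps are $\prod\phi_{F_i}^t$ and $\prod g_i^{-1}\phi_{F_i}^tg_i$, which differ by a product of $2l$ conjugates of the elements $g_i^{\pm1}$. The group $\Ham(S^2)$ is simple \cite{ban}, so each $g_i$ is a finite product of autonomous maps. The difference is therefore the endpoint of a polygon whose length and number of sides are bounded independently of $t$.
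\end{proof}

\subsection{Link quasimorphisms}

A \emph{homogeneous quasimorphism} is a function $\mu$ on a group with $\mu(\phi^n)=n\mu(\phi)$ for $n\in\Z$ and with finite \emph{defect} $\sup|\mu(\phi\psi)-\mu(\phi)-\mu(\psi)|$. Such a function is conjugation invariant, and additive on commuting elements. The following is proved in \cite[Theorem 1.13 and Section 7]{chmss}; see also \cite{ps}, and \cite{ep} for the equator.

\begin{thm}\label{links}
Let $k\ge1$ and $0<b'\le b$ satisfy $2b+(k-1)b'=1$. Consider the link formed by the circles $\{z=b+ib'\}$, $0\le i<k$. There is a homogeneous quasimorphism $\mu$ on $\Ham(S^2)$ with the following properties.
\begin{enumerate}
\item $\mu(\phi_F)-\mu(\phi_G)\le\int_0^1\max(F_t-G_t)\,dt$ whenever $F_t$ and $G_t$ have zero mean for all $t$.
\item If $F$ is autonomous and constant on each circle of the link, then $\mu(\phi_F)+\int F$ is the average of these $k$ constants.
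\end{enumerate}
\end{thm}

\begin{rem}\label{linkrem}
By (1), $\mu$ is Lipschitz for Hofer's metric, and for $F$ of zero mean $\mu(\phi_F)$ lies between $\int_0^1\min F_t\,dt$ and $\int_0^1\max F_t\,dt$. The functional $G\mapsto\mu(\phi_G)+\int G$ on $C^\infty(S^2)$ is $C^0$-continuous, $\Ham$-invariant, and linear on spaces of commuting functions.
\end{rem}

\section{Polygonal paths and bin packing}\label{s:packing}

In this section we compute $\rho_\pol$. The upper bound is a packing argument. For the lower bound we use linear combinations of link quasimorphisms, in which negative coefficients are allowed.

\begin{defn}
Let $\DD$ be the set of measures described in Theorem A. For even $K\ge2$, let $\DD_K\subseteq\DD$ consist of those supported on the grid $\{1/K,\dots,(K-1)/K\}$.
\end{defn}

For $\nu\in\DD$, the function $a\mapsto\nu([0,a])$ is a \emph{dual-feasible function} in the terminology of bin packing, see \cite{fs}.

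\begin{lem}\label{grid}
Every $\nu\in\DD$ is a weak limit of measures $\nu_K\in\DD_K$ as $K\to\infty$.
\end{lem}
\begin{proof}
Put $f(a)=\nu([0,a])$. Using the defining inequality with many zeros gives $f(0)=0$. If $a=\sum a_l<1$, then $\sum f(a_l)+f(b)\le1$ for all $0\le b<1-a$. Letting $b$ increase to $1-a$ and using the symmetry of $\nu$, we get
\begin{equation}\label{superadd}
\sum f(a_l)\le\nu([1-a,1])=f(a).
\end{equation}
Let $\nu_K$ be the image of $\nu$ under the map that moves each point towards $1/2$ until it meets the grid. It is symmetric, and $\nu_K\to\nu$. Put $k=K-1$, an odd number. For $a<1$ we have $\nu_K([0,a])=f_{\lfloor Ka\rfloor}$, where
$$
f_i=f(i/K)\quad\text{if }2i<k,\qquad f_i=1-f_{k-i}\quad\text{if }2i>k .
$$
Suppose that $\sum a_l<1$. Then the integers $i_l=\lfloor Ka_l\rfloor$ satisfy $\sum i_l\le k$. If $2i_l<k$ for all $l$, then $\sum f_{i_l}\le1$ because $\nu\in\DD$. Otherwise, say $2i_1>k$. The remaining $i_l$ add up to at most $k-i_1<k/2$, so \eqref{superadd} gives $\sum_{l\ge2}f_{i_l}\le f_{k-i_1}=1-f_{i_1}$.
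\end{proof}

\begin{defn}\label{zeta}
For $1\le j\le K/2$ let $\lambda_j$ be the uniform probability measure on $\{j/K,\dots,(K-j)/K\}$. Let $\mu_j$ be the quasimorphism of the corresponding link, for which $b=j/K$ and $b'=1/K$. The $\lambda_j$ form a basis of the symmetric signed measures on the grid. So each $\nu\in\DD_K$ can be written as $\sum c_j\lambda_j$ with $\sum c_j=1$, and we set
$$
q_\nu=\sum c_j\mu_j,\qquad \zeta_\nu(G)=q_\nu(\phi_G)+\int G .
$$
\end{defn}

Thus $q_\nu$ is a Hofer-Lipschitz homogeneous quasimorphism. The functional $\zeta_\nu$ is $C^0$-continuous, $\Ham$-invariant and linear on commuting functions. If $G$ is constant on each circle $\{z=i/K\}$, then $\zeta_\nu(G)$ is the $\nu$-average of these constants.

\begin{prop}\label{monotone}
If $\nu\in\DD_K$, then $\min G\le\zeta_\nu(G)\le\max G$ for all $G\in C^\infty(S^2)$. Consequently $\zeta_\nu\le\rho_\pol$.
\end{prop}
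\begin{proof}
We may assume that $G$ is not constant. Call a regular value $c$ \emph{good} if no circle in $G^{-1}(c)$ bounds a disc with area in $\frac1K\Z$. The area bounded by a level circle varies strictly monotonically with the level, so good values are dense in the range of $G$. Fix one, and take $\eta>0$ so small that all values in $[c-\eta,c+\eta]$ are good. The preimage of this interval is a finite union of disjoint annuli. Let $\chi$ be a smooth function that increases from $0$ to $1$ inside $(c-\eta,c+\eta)$. We claim that $\zeta_\nu(\chi(G))\ge0$.

Let $U$ be a component of $\{G>c+\eta\}$. Its complement is a union of disjoint closed discs $D_1,\dots,D_l$, whose areas satisfy $\sum a_i<1$. Each $D_i$ has one of the annuli as a collar. Let $u_U$ be equal to $\chi(G)$ on $U$ and on these collars, and to zero elsewhere. Then
$$
1-u_U=u_1+\dots+u_l,
$$
where $u_i$ is supported in $D_i$ and equals $1$ on the part of $D_i$ inside the collar. By action-angle coordinates on the collar and Moser's argument on its complement, a Hamiltonian diffeomorphism carries $D_i$ to $\{z\le a_i\}$ and $u_i$ to a function of $z$. The image of the collar meets no circle of the grid. Hence $\zeta_\nu(u_i)=\nu([0,a_i])$, and
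$$
\zeta_\nu(u_U)=1-\sum\nu([0,a_i])\ge0 .
$$
The functions $u_U$ commute and add up to $\chi(G)$, which proves the claim.

Now $G$ is a uniform limit of functions
\begin{equation}\label{steps}
G'=\min G+\sum w_i\,\chi_i(G),\qquad w_i\ge0,
\end{equation}
with $\chi_i$ as above. All terms commute, so $\zeta_\nu(G')\ge\min G$, and therefore $\zeta_\nu(G)\ge\min G$. Applying this to $-G$ gives the upper bound.

Finally, let $\phi_G^t=\phi_{G_1}\cdots\phi_{G_m}$ and let $C_\nu$ be the defect of $q_\nu$. Then
$$
t\Big(\zeta_\nu(G)-\int G\Big)=q_\nu(\phi_G^t)\le\sum_i\Big(\max G_i-\int G_i\Big)+mC_\nu .
$$
By Remark \ref{average}, this gives $\zeta_\nu(G)\le\rho_\pol(G)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{monotone} shows that $\DD_K\subseteq P_\pol$. As $P_\pol$ is weakly closed, Lemma \ref{grid} gives $\DD\subseteq P_\pol$.

Conversely, let $\nu\in P_\pol$. The function $h(1-z)$ is the composition of $h(z)$ with a rotation. So Lemma \ref{sikorav} gives $\rho_\pol\big(h(z)-h(1-z)\big)=\rho_\pol(0)=0$ for all $h\in\h$, and $\nu$ is symmetric. If $\sum a_i<1$, pick $a_i'>a_i$ with $\sum a_i'<1$. Pick also $h_i\in\h$ with values in $[0,1]$, equal to $1$ on $[0,a_i]$ and supported in $[0,a_i']$. There are $g_i\in\Ham(S^2)$ such that the functions $h_i\circ g_i$ have disjoint supports. Then
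$$
\sum\nu([0,a_i])\le\rho_\pol\Big(\sum h_i\Big)=\rho_\pol\Big(\sum h_i\circ g_i\Big)\le1 .\qedhere
$$
\end{proof}

\begin{cor}\label{allaut}
For every $G\in C^\infty(S^2)$ we have $\rho_\pol(G)=\sup_K\sup_{\nu\in\DD_K}\zeta_\nu(G)$.
\end{cor}
\begin{proof}
On $\h$ this follows from Theorem A and Lemma \ref{grid}. A function $G'$ as in \eqref{steps} is a constant plus a linear combination of the commuting functions $u_i$, each of which is a Hamiltonian image of an element of $\h$. Replacing each $u_i$ by that element does not change $\rho_\pol$, by Lemma \ref{sikorav}. It does not change any $\zeta_\nu$ either. So the formula holds for $G'$. Since $G-G'$ commutes with $G'$, both sides change by at most $\max|G-G'|$ on passing from $G'$ to $G$; for the right side this uses Proposition \ref{monotone}.
\end{proof}

\section{Braids and the one-sided Hofer norm}\label{s:braids}

In this section we turn braids into area preserving maps, by concentrating almost all of the area around the strands.

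\begin{defn}
A \emph{band} in $B_d$ is a conjugate of a standard generator, that is, a counterclockwise half twist along an embedded arc. A braid is \emph{quasipositive} if it is a possibly empty product of bands \cite{rud}. We write $\alpha\preceq\beta$ if $\alpha^{-1}\beta$ is quasipositive. A \emph{full twist} about a simple closed curve rotates the enclosed points once counterclockwise.
\end{defn}

Quasipositivity is preserved by conjugation, so the relations $\preceq$ can be multiplied and conjugated. The square of a band is a full twist about a curve enclosing two strands.

\subsection{Inflating the strands}

Let $\D\subset\C$ be the open unit disc, with coordinate $y$ and area form $dA$, and write $u\wedge v=\operatorname{Im}(\bar uv)$. Fix a smooth rotation invariant function $\varrho\ge0$ of integral $1$, supported in $\{|y|<r\}$, and let $\e>0$. For $p=(p_1,\dots,p_d)$ with all $|p_i|<1-r$, put
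$$
\varrho_i(y)=\varrho(y-p_i),\qquad \omega_p=\Big(\e+\sum\varrho_i\Big)dA .
$$
The points $p_i$ are allowed to coincide. We call $\{|y-p_i|\le r\}$ the \emph{blob} of $p_i$. The area forms $\omega_p$ are the restrictions to the fibers $\{p\}\times\D$ of the closed $2$-form
$$
\Omega=\e\,dA+\sum(y-p_i)^*(\varrho\,dA).
$$
On tangent vectors $(a,u),(b,v)\in\C^d\times\C$ it is given by
\begin{equation}\label{Omega}
\Omega\big((a,u),(b,v)\big)=\e\,u\wedge v+\sum\varrho_i\,(u-a_i)\wedge(v-b_i).
\end{equation}
Hence $(a,V(a))$ is $\Omega$-orthogonal to the fibers, where
$$
V(a)=\frac{\sum\varrho_i\,a_i}{\e+\sum\varrho_i}.
$$

\begin{defn}
Given a path $p(t)$, let $W_t$ be the flow on $\D$ of the compactly supported vector field $V(\dot p(t))$. The \emph{transport} along the path is the final map $W_1$.
\end{defn}

Since $\Omega$ is closed, $W_t^*\omega_{p(t)}=\omega_{p(0)}$. Transport does not depend on the parametrization or on the labelling of the points, and it takes concatenation of paths to composition of maps.

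Below, constants in $O(\e)$ may depend on $\varrho$ and on the paths and homotopies involved, but not on $\e$. Two maps are \emph{$O(\e)$-close} if they differ by the time-one map of a compactly supported Hamiltonian of sup norm $O(\e)$. We first record the usual curvature formula.

\begin{lem}\label{curv}
Let $p(\lambda,t)$, $\lambda\in[0,1]$, be a homotopy of paths with fixed endpoints, with flows $W_t^\lambda$. Put
$$
\mathcal R=\Omega\big((\partial_\lambda p,V(\partial_\lambda p)),(\partial_tp,V(\partial_tp))\big).
$$
Then the isotopy $\lambda\mapsto W_1^\lambda(W_1^0)^{-1}$ of $(\D,\omega_{p(0,1)})$ is generated by the compactly supported Hamiltonian $F_\lambda$ defined by
$$
F_\lambda(W_1^\lambda(y))=\int_0^1\mathcal R\big(\lambda,t,W_t^\lambda(y)\big)\,dt .
$$
\end{lem}
\begin{proof}
Pull $\Omega$ back by $(\lambda,t,y)\mapsto(p(\lambda,t),W_t^\lambda(y))$. The image of $\partial_t$ is $\Omega$-orthogonal to the fibers. So the pull-back has the form
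$$
\omega_{p(0,0)}+d\lambda\wedge\alpha+\tilde{\mathcal R}\,d\lambda\wedge dt,
$$
where $\alpha$ is a $1$-form along $\D$ and $\tilde{\mathcal R}=\mathcal R(\lambda,t,W_t^\lambda(y))$. Closedness gives $\partial_t\alpha=d_y\tilde{\mathcal R}$. At $t=0$ we have $\alpha=0$. At $t=1$ we have $\alpha=(W_1^\lambda)^*\iota_Z\omega_{p(0,1)}$, where $Z$ is the velocity field of the isotopy. Integrating in $t$ proves the formula.
\end{proof}

\begin{lem}\label{half}
\begin{enumerate}
\item If the blobs stay pairwise disjoint during a homotopy with fixed endpoints, the transports along its two ends are $O(\e)$-close.
\item Suppose that two of the points move as $c\pm ae^{i\pi t}$, $t\in[0,1]$, where $|c|+|a|<1-r$, and the others are fixed. Then the transport is the time-one map of a non-negative, compactly supported Hamiltonian.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Outside the blobs $\mathcal R=0$. On the blob of $p_i$, formula \eqref{Omega} gives
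$$
\mathcal R=\frac{\e\varrho_i}{\e+\varrho_i}\;\partial_\lambda p_i\wedge\partial_tp_i=O(\e).
$$
Now apply Lemma \ref{curv}.

(2) Let $w=a(\cos\pi t+i\lambda\sin\pi t)$ and consider the homotopy $p_i=c_i+\kappa_iw$. Here $c_i=c$ and $\kappa_i=\pm1$ for the two moving points, and $\kappa_i=0$ for the others. With $\bar\kappa=\sum\varrho_i\kappa_i/(\e+\sum\varrho_i)$, formula \eqref{Omega} gives
$$
\mathcal R=\Big(\e\bar\kappa^2+\sum\varrho_i(\bar\kappa-\kappa_i)^2\Big)\,\partial_\lambda w\wedge\partial_tw .
$$
Since $\partial_\lambda w\wedge\partial_tw=\pi|a|^2\sin^2\pi t$, we have $\mathcal R\ge0$. For $\lambda=0$, the second half of the path retraces the first with two labels exchanged, so $W_1^0=\id$. The claim follows from Lemma \ref{curv}.
\end{proof}

\begin{defn}
A function on a symplectic surface is \emph{radial with profile $g$} if it is supported in the interior of a symplectically embedded closed round disc, on which it equals $g(\pi|y|^2)$. We extend $g$ by zero.
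\end{defn}

\begin{lem}\label{full}
Let $E\subset E'$ be concentric closed round discs in $\D$. Suppose that the blobs of $p$ are disjoint, that those of $p_1,\dots,p_k$ lie in the interior of $E$, and that the others miss $E'$. Let $n\in\Z$. The transport along the loop that rotates $p_1,\dots,p_k$ rigidly $n$ times about the center of $E$ is $O(\e)$-close to
$$
\phi_u^n\,\phi_{\theta_1}^{-n}\cdots\phi_{\theta_k}^{-n}.
$$
Here $u$ and the $\theta_i$ are radial functions on $(\D,\omega_p)$, independent of $n$, with profiles $T_k+O(\e)$ and $T_1+O(\e)$ respectively.
\end{lem}
\begin{proof}
Let $c$ be the center, and let $\xi=2\pi i\,\beta(|y-c|)(y-c)$. Here $\beta$ takes values in $[0,1]$, equals $1$ on $E$ and is supported in the interior of $E'$. Let $R_t$ be the flow of $\xi$. Then $p(t)=R_t(p)$ and $R_t^*\omega_{p(t)}=\omega_p$. Define $f$, of compact support, by $df=\iota_\xi dA$. Put $\theta(y)=\int_{|y'|>|y|}\varrho\,dA$, so that $d\theta=\varrho\,\iota_{2\pi iy}dA$. On the blob of $p_i(t)$, $i\le k$, we have $\xi-\dot p_i=2\pi i(y-p_i)$. Therefore
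$$
\iota_{V(\dot p)-\xi}\,\omega_{p(t)}=-d\Big(\e f+\sum_{i\le k}\theta(y-p_i(t))\Big).
$$
Pulling back by $R_t$, we find
$$
W_t=R_t\circ\phi^{-t}_{\e f+\theta_1+\dots+\theta_k},\qquad \theta_i(y)=\theta(y-p_i).
$$
At $t=n$ the second factor is $O(\e)$-close to $\prod\phi_{\theta_i}^{-n}$. The level circle of $|y-p_i|$ through a point $y$ of the blob encloses $\omega_p$-area $1-\theta_i(y)+O(\e)$. So $\theta_i$ is radial with profile $T_1+O(\e)$.

It remains to identify $R_n$, which is the identity on $E$ and outside $E'$. By Moser's argument, $(E',\omega_p)$ is symplectomorphic to a standard round disc by a map that commutes with rotations near $E'\setminus E$. Regard $\beta$ as a function of the area coordinate $a$ of that disc, equal to $1$ over $E$. Let $u$ be the radial function with profile $\int_a^\infty\beta$. Then $\phi_u^n=R_n$. Both $E$ and $E'$ have area $k+O(\e)$, so the profile is $T_k+O(\e)$.
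\end{proof}

\subsection{From braid relations to short paths}

Let $D=\{z<1/6\}$ and $D'=\{z<2/5\}$. For $\phi\in\Ham_c(D')$ put
$$
|\phi|=\inf\int_0^1\max F_t\,dt,
$$
the infimum being over Hamiltonians that generate $\phi$ and are compactly supported in $D'$. This functional is subadditive and conjugation invariant. It vanishes on the inverse of the time-one map of a non-negative Hamiltonian.

Fix $\vartheta\in\Ham_c(D')$ with $\vartheta(D)\cap D=\emptyset$. For $a,b\in\Ham_c(D)$ we have $[a,b]=[[a,\vartheta],b]$, a product of four conjugates of $\vartheta^{\pm1}$. This gives the commutator estimate of \cite{elp}:
\begin{equation}\label{comm}
\big|[a,b]\big|\le C_1:=2|\vartheta|+2|\vartheta^{-1}|.
\end{equation}

\begin{prop}\label{shortcut}
Under the hypotheses of Theorem B, let $0<s<1/(6d)$ and
$$
h=\sum_in_i(T_{k_is}-k_iT_s).
$$
There is a constant $C_0$ such that, for every $\tilde h\in\h$ supported in $D'$ and every $N\ge1$,
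$$
|\phi_{\tilde h}^N|\le C_0+N\max|\tilde h-h| .
$$
\end{prop}
\begin{proof}
Fix $N$, and write
$$
\tau_1^{Nn_1}\cdots\tau_\ell^{Nn_\ell}\,e_1\cdots e_v=1
$$
with bands $e_j$. We represent each factor by a loop of unordered configurations of $d$ distinct points in $\D$, based at $p^0$. For $\tau_i^{Nn_i}$ we follow a path to a configuration in which the $k_i$ enclosed points, and no others, lie in a round disc. We rotate these points rigidly $Nn_i$ times, and return along the same path. For $e_j$ we do the same with a half rotation of two points.

The concatenation of these loops lifts to a null-homotopic loop of ordered configurations. Fix a null-homotopy. Then choose $r$ so small that the blobs stay disjoint and inside $\D$ throughout, and that Lemmas \ref{half} and \ref{full} apply to all the rotations. From now on only $\e$ varies.

For small $\e$, the disc $(\D,s\,\omega_{p^0})$ has area $s(d+\pi\e)<1/6$, and we embed it symplectically in $D$. The factor $s$ multiplies all Hamiltonians by $s$ and turns the profile $T_k$ into $T_{ks}$. Transport along the connecting paths is symplectic, so it preserves the sign of a Hamiltonian and the profile of a radial function.

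By Lemma \ref{half}(1), the transport along the whole loop is $O(\e)$-close to $\id$. By Lemma \ref{half}(2), the inverse of the transport along each $e_j$ satisfies $|\cdot|=0$. Hence the transport $W$ along $\tau_1^{Nn_1}\cdots\tau_\ell^{Nn_\ell}$ satisfies $|W|=O(\e)$.

By Lemma \ref{full}, $W$ is $O(\e)$-close to a product of $J=\sum(k_i+1)$ flows of radial functions. For each $i$ there is one factor with profile $T_{k_is}+O(\e)$ and time $Nn_i$, and there are $k_i$ factors with profile $T_s+O(\e)$ and time $-Nn_i$. Any two symplectic embeddings of a closed disc in $D$ differ by an element of $\Ham_c(D)$. So each factor is conjugate in $\Ham_c(D)$ to the flow of its profile, regarded as a function of $z$. By \eqref{comm}, replacing a factor by this conjugate increases $|\cdot|$ of the product by at most $C_1$.

After all $J$ replacements the factors commute. Their product is $\phi_{h_\e}^N$, where $h_\e\in\h$ is supported in $D$ and $\max|h_\e-h|=O(\e)$. Therefore
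$$
|\phi_{\tilde h}^N|\le|\phi_{h_\e}^N|+|\phi_{\tilde h-h_\e}^N|\le JC_1+N\max|\tilde h-h|+O(\e).
$$
Let $\e\to0$. The constant $C_0=JC_1$ does not depend on $N$.
\end{proof}

\begin{cor}\label{ineq}
With $h$ as above, $\int h\,d\nu\le0$ for all $\nu\in P$.
\end{cor}
\begin{proof}
The Calabi invariant is well defined on $\Ham_c(D')$. So every Hamiltonian supported in $D'$ that generates $\phi_{\tilde h}^N$ has total integral $N\int\tilde h$. Hence $\|\phi_{\tilde h}^N\|^+\le|\phi_{\tilde h}^N|-N\int\tilde h$, and Proposition \ref{shortcut} gives $\rho(\tilde h)\le\max|\tilde h-h|$. Now let $\tilde h\to h$ uniformly.
\end{proof}

This proves the inequalities in Theorem B.

\section{Geodesics with non-commuting Hamiltonians}\label{s:geod}

In this section we find a braid inequality that bin packing does not imply, and we build the geodesics of Theorem C.

\subsection{A relation on $2n$ strands}

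\begin{lem}\label{delta}
Let $b_1,\dots,b_{n-1}$ be the standard generators of $B_n$, $n\ge2$, and let $\delta=b_1\cdots b_{n-1}$. Then $\delta^2\succeq b_1^n$.
\end{lem}
\begin{proof}
For $n=2$ there is equality. For $n\ge3$ put $u=b_2\cdots b_{n-1}$. The braid relations give
$$
\delta^2=b_1u\,b_1u=b_1b_2b_1\,b_3\cdots b_{n-1}\,u=b_2b_1u^2 .
$$
By induction $u^2\succeq b_2^{n-1}$, so $\delta^2\succeq b_2^n$. Finally, conjugate by $\delta^{-1}$, which fixes $\delta^2$ and sends $b_2$ to $b_1$.
\end{proof}

\begin{prop}\label{persson}
Let $n\ge2$ be even, and let $\Delta^2\in B_{2n}$ be the full twist on all the strands. There are bands $e_1',\dots,e_n'$, $b_1$ and $e_3,\dots,e_n$ such that, for all $N\ge1$,
$$
\Delta^{2N}\succeq (e_1')^{nN}\cdots(e_n')^{nN}\;b_1^{\,n^2N}\;e_3^{nN}\cdots e_n^{nN}.
$$
\end{prop}
\begin{proof}
Let $\Gamma$ be the fundamental group of the space of unordered pairs of distinct points of $\C\setminus\{0\}$, based at $\{1,2\}$. Let $x\in\Gamma$ move the point $1$ once counterclockwise around the unit circle. Let $\sigma\in\Gamma$ be the counterclockwise half twist along $[1,2]$. Adding a fixed strand at the origin embeds $\Gamma$ in $B_3$, with $x=\sigma_1^2$ and $\sigma=\sigma_2$. Thus $Z=x\sigma x\sigma$ is the rotation by $2\pi$, and it is central.

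Write $Z=(x\sigma x^{-1})(x^2\sigma)$. The two factors commute because their product is central, so
\begin{equation}\label{down}
Z^{nN}=(x\sigma x^{-1})^{nN}(x^2\sigma)^{nN}.
\end{equation}

Taking all $n$-th roots of the two points defines a homomorphism $\Gamma\to B_{2n}$. The base configuration consists of an inner and an outer regular $n$-gon, and the images are as follows.
\begin{itemize}
\item[-] The image of $Z^n$ is $\Delta^2$.
\item[-] The image of $\sigma$ is the product $e_1\cdots e_n$ of the commuting bands along the radial segments that join the two polygons.
\item[-] The image of $x$ is the rotation of the inner polygon by $2\pi/n$. This is $\delta=b_1\cdots b_{n-1}$, where the $b_i$ are the bands along consecutive sides of that polygon, suitably numbered.
\end{itemize}
The side defining $b_1$ meets only two of the radial segments, say those of $e_1$ and $e_2$. So $b_1,e_3,\dots,e_n$ commute pairwise. By Lemma \ref{delta}, the image of $x^2\sigma$ satisfies
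$$
\delta^2e_1\cdots e_n\succeq b_1^n\,e_3\cdots e_n .
$$
Substitute this in the image of \eqref{down}, and put $e_i'=\delta e_i\delta^{-1}$.
\end{proof}

\begin{rem}
The proposition is modelled on the plane curve
$$
X^{2n}+Y^{2n}+Z^{2n}=2(X^nY^n+Y^nZ^n+Z^nX^n)
$$
of \cite{per}. This is the preimage, under the $n$-th power map, of a conic tangent to the three coordinate lines, and it has $3n$ singular points of type $A_{n-1}$. The three groups of twists correspond to the three lines. They do not commute with each other.
\end{rem}

\begin{proof}[End of the proof of Theorem B]
Put $d=2n$. The right side in Proposition \ref{persson} is a product of powers of full twists on two strands. Their exponents add up to $LN$, where
$$
L=\tfrac12\big(n^2+n^2+n(n-2)\big)=\tfrac12(3n^2-2n).
$$
Multiplying by $\Delta^{-2N}$, we obtain a relation as in Theorem B, with
\begin{equation}\label{theh}
h=L\,(T_{2s}-2T_s)-(T_{ds}-d\,T_s).
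\end{equation}
Now consider the measure corresponding to the bound of \cite{mt},
$$
\nu_s=s\,\delta_s+dz|_{[s,1-s]}+s\,\delta_{1-s},
$$
where $\delta_a$ is the unit mass at $a$. The number $\nu_s([0,a])$ equals $0$ for $a<s$, equals $a$ for $s\le a<1-s$, and equals $1$ for $a\ge1-s$. If $\sum a_i<1$ and some $a_i\ge1-s$, then all the others are smaller than $s$. It follows that $\nu_s\in\DD=P_\pol$.

For $s\le a\le1/2$ we have $\int T_a\,d\nu_s=(a^2-s^2)/2$. Hence
$$
\int h\,d\nu_s=\frac{s^2}2\big(3L-d^2+1\big).
$$
For $n=6$ we have $d=12$ and $L=48$, so that
\begin{equation}\label{gap}
h=48\,T_{2s}-84\,T_s-T_{12s},\qquad \int h\,d\nu_s=\frac{s^2}2>0 .
\end{equation}
By Corollary \ref{ineq}, $\nu_s\notin P$.
\end{proof}

\subsection{Minimizing paths}

Proposition \ref{shortcut} controls only the maximum of the Hamiltonian. To obtain a geodesic for the two-sided norm, we place a thin and deep well on the equator, where it will carry the minimum.

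\begin{proof}[Proof of Theorem C]
\emph{The Hamiltonian.} Take $s=1/80$, the function $h$ of \eqref{gap}, and $\kappa=s^2/8$. Choose $\tilde h\in\h$, supported in $D'$, with $\max|\tilde h-h|<\kappa/2$. By Proposition \ref{shortcut}, for some large $N$ the map $\phi_{\tilde h}^N$ is generated by a Hamiltonian $F_t$, $t\in[0,1]$, which is supported in $D'$ and satisfies $\int_0^1\max F_t\,dt<\kappa N$.

Choose smooth functions $\alpha(t)$ and $\beta(t)$ with
$$
\alpha(t)\ge\max F_t,\qquad\int_0^1\alpha\,dt=\kappa N,\qquad \beta(t)>\alpha(t)-\min F_t,
$$
and put $M=\int_0^1\beta\,dt$. Let $A,Q\in\h$ take values in $[0,1]$, as follows. The function $A$ equals $1$ on $D'$ and is supported in $\{z<0.44\}$. The function $Q$ equals $1$ on the equator and is supported in $\{|z-1/2|<0.04\}$. Since $\nu_s$ has no atom at $1/2$, we may also require that $M\int Q\,d\nu_s<\kappa N$. Define
$$
H=N(\tilde h-\kappa A)-MQ .
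$$
By \eqref{gap}, $\int H\,d\nu_s\ge N(4\kappa-\kappa/2-\kappa-\kappa)>0$. By Lemma \ref{grid} there are $K$ and $\nu\in\DD_K$ such that
$$
c:=\int H\,d\nu>0 .
$$

\emph{Proof of (1).} The functions $A$ and $Q$ commute with each other and with all the $F_t$. Hence
$$
G_t=F_t-\alpha(t)A-\beta(t)Q
$$
generates $\phi_{\tilde h}^N\phi_A^{-\kappa N}\phi_Q^{-M}=\phi_H$. By the choice of $\alpha$ and $\beta$, we have $\max G_t=0$ and $\min G_t=-\beta(t)$. So this path has length $M$. Concatenating $j$ copies, reparametrized to be smooth, joins $\id$ to $\phi_H^j$ by a path of length $Mj$.

For the lower bound, let $\mu'$ be the quasimorphism of the link $\{z=0.45\}\cup\{z=0.55\}$, and let $\mu''$ be that of the equator. The function $H$ vanishes on the first link and equals $-M$ on the second. By Theorem \ref{links} and Remark \ref{linkrem},
$$
\|\phi_H^j\|\ge\mu'(\phi_H^j)-\mu''(\phi_H^j)=Mj .
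$$

\emph{Proof of (2).} Put $q=q_\nu-\mu''$. This is a Hofer-Lipschitz homogeneous quasimorphism; let $C>0$ be an upper bound for its defect. We have $q(\phi_H)=c+M$. On the other hand, Proposition \ref{monotone} and Remark \ref{linkrem} give
\begin{equation}\label{qosc}
q(\phi_G)\le\max G-\min G\qquad\text{for every autonomous }G .
\end{equation}
If $\phi_H^j=\phi_{G_1}\cdots\phi_{G_m}$ with autonomous $G_i$, then
$$
(M+c)j=q(\phi_H^j)\le\sum\osc G_i+Cm .
$$
By Remark \ref{average}, this proves (2).

Finally, suppose that $G$ is autonomous and $\|\phi_G^{-t}\phi_H^t\|=o(t)$. Since $q$ is homogeneous and Hofer-Lipschitz, $q(\phi_G)=q(\phi_H)$. Then \eqref{qosc} gives $\osc G\ge M+c$.
\end{proof}

\begin{rem}\label{open}
Let $H'$ be any smooth function on $S^2$, not necessarily in $\h$, with $\max|H'-H|\le\eta$. Then $\|\phi_{H'}^j\|\le(M+2\eta)j$. Also $q(\phi_{H'})\ge M+c-C'\eta$, where $C'$ depends only on $q$. So, for small $\eta$, polygons with $o(j)$ sides from $\id$ to $\phi_{H'}^j$ are longer than $\|\phi_{H'}^j\|$ by an amount linear in $j$. The phenomenon therefore occurs on a $C^0$-open set of autonomous Hamiltonians, which contains real analytic Morse functions.
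\end{rem}

\begin{rem}
By Theorem \ref{links}, the set $P$ contains the uniform measures of the links considered there. By Theorems A and B, it is contained in the proper subset of $\DD$ cut out by the braid inequalities. We do not know whether inequalities coming from quasipositive braids are enough to describe $P$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ban} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. 53 (1978), 174--227.

\bibitem{bfps} L. Buhovsky, B. Feuerstein, L. Polterovich, E. Shelukhin, \emph{A dichotomy for the Hofer growth of area preserving maps on the sphere via symmetrization}, arXiv:2408.08854.

\bibitem{chmss} D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak, S. Seyfaddini, I. Smith, \emph{Quantitative Heegaard Floer cohomology and the Calabi invariant}, Forum Math. Pi 10 (2022), e27.

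\bibitem{elp} Y. Eliashberg, L. Polterovich, \emph{Bi-invariant metrics on the group of Hamiltonian diffeomorphisms}, Internat. J. Math. 4 (1993), 727--738.

\bibitem{ep} M. Entov, L. Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), 1635--1676.

\bibitem{fs} S. Fekete, J. Schepers, \emph{New classes of fast lower bounds for bin packing problems}, Math. Program. 91 (2001), 11--31.

\bibitem{hofer} H. Hofer, \emph{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 25--38.

\bibitem{kh} M. Khanevsky, \emph{Hofer's norm and disk translations in an annulus}, preprint, 2011.

\bibitem{lmcd} F. Lalonde, D. McDuff, \emph{The classification of ruled symplectic 4-manifolds}, Math. Res. Lett. 3 (1996), 769--778.

\bibitem{lmi} G. Larotonda, M. Miglioli, \emph{Hofer's metric in compact Lie groups}, arXiv:1907.09843.

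\bibitem{mt} S. Martello, P. Toth, \emph{Lower bounds and reduction procedures for the bin packing problem}, Discrete Appl. Math. 28 (1990), 59--70.

\bibitem{mor} F. Morabito, \emph{Link Floer homology and a Hofer pseudometric on braids}, preprint, 2023.

\bibitem{per} U. Persson, \emph{Horikawa surfaces with maximal Picard numbers}, Math. Ann. 259 (1982), 287--312.

\bibitem{pol} L. Polterovich, \emph{The geometry of the group of symplectic diffeomorphisms}, Birkh\"auser, 2001.

\bibitem{ps} L. Polterovich, E. Shelukhin, \emph{Lagrangian configurations and Hamiltonian maps}, Compos. Math. 159 (2023); arXiv:2102.06118.

\bibitem{ps26} L. Polterovich, E. Shelukhin, \emph{The space of equators has infinite Hofer's diameter}, arXiv:2610.31940.

\bibitem{rud} L. Rudolph, \emph{Algebraic functions and closed braids}, Topology 22 (1983), 191--202.

\bibitem{sik} J.-C. Sikorav, \emph{Syst\`emes hamiltoniens et topologie symplectique}, Dipartimento di Matematica dell'Universit\`a di Pisa, 1990.

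\end{thebibliography}

\end{document}
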